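\documentclass[11pt]{article}
\usepackage{amsmath, amsthm}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{definition}{\bf Definition}

\begin{document}
\title{Location of the Crossing Points of Weighted Sums of Gamma Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider two weighted averages of $n$ independent gamma variables with common shape $\alpha$ and unit scale, where one weight vector majorizes the other. We study the problem, going back to Diaconis and Perlman, of locating the points at which their distribution functions cross. All crossing points are shown to lie in an explicit interval that does not depend on the majorizing vector, and that shrinks to the mean $\alpha$ as the largest weight of the other vector tends to zero. For the comparison with equal weights we identify both ends of the range of the crossing point. The left end is obtained by deleting one summand and equals $\alpha+1/(3n)+o(1/n)$. The right end is obtained by enlarging one weight, is at most $\alpha+1/(2\sqrt{n-1})$, and equals $\alpha+(\kappa(\alpha)+o(1))/\sqrt{n}$ for a positive constant that we characterize. Thus the crossing point converges to the mean uniformly in the weights, and the exact rate is $n^{-1/2}$.
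\end{abstract}

\section{Crossing points and some facts about modes}
Weighted sums of gamma variables include the positive Gaussian quadratic forms and the lifetimes of standby systems. Making the weights less equal, with their sum fixed, tends to make both tails heavier. To use this as a probability inequality one must know where the tails begin.

Throughout, $n\geq 2$, $\alpha>0$, and $X_1,\ldots,X_n$ are independent ${\rm Gam}(\alpha)$ variables, with density $x^{\alpha-1}e^{-x}/\Gamma(\alpha)$.

\begin{definition}
Let $W$ be the set of vectors $\theta$ with $\theta_1\geq\cdots\geq\theta_n\geq 0$ and $\sum\theta_i=1$. For $\theta\in W$ let $F_\theta$ be the distribution function of $S_\theta=\sum\theta_iX_i$.
\begin{itemize}
\item
We say $\theta$ {\it majorizes} $\eta$, or $\eta\prec\theta$, if $\sum_{i\leq k}\eta_i\leq\sum_{i\leq k}\theta_i$ for all $k$. We write $W(\eta)=\{\theta\in W:\ \eta\prec\theta\}$.
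\item
For $\theta\neq\eta$, a {\it crossing point} is any $x>0$ with $F_\theta(x)=F_\eta(x)$.
\item
The vector with $k$ coordinates $1/k$ followed by $n-k$ zeros is denoted by $e_k$. In particular $W(e_n)=W$.
\end{itemize}
\end{definition}

Diaconis and Perlman (1990) considered both the number and the location of the crossing points when $\eta\prec\theta$. Yu (2017) proved that there is only one if $\alpha\geq 1$, and that there can be several if $\alpha<1$. As for location, Bock et al.\ (1987) show that, for positive weights, a crossing point satisfies
$$(n\alpha+1)\theta_n\leq x\leq (n\alpha+1)\theta_1.$$
Extending a result of Bakirov (1995) for $\alpha=1/2$, Roosta-Khorasani and Sz\'ekely (2015) obtain the weight-free bounds
\begin{equation}
\label{known}
\alpha-1\leq x\leq \alpha+1/2,
\end{equation}
where $\alpha-1$ can be replaced by $\alpha$ if $n=2$.

The case $\eta=e_n$ is the most useful, because it compares $S_\theta$ with a single gamma variable. Here Diaconis and Perlman proved uniqueness for every $\alpha$, gave bounds on the crossing point, and studied its asymptotic behavior. To our knowledge it has remained open whether, and how fast, this point approaches the mean {\it uniformly in} $\theta$ as $n\to\infty$ with $\alpha$ fixed. Neither of the bounds displayed above can decide this. We answer the question and also treat general $\eta$.

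We begin with some general facts. Let $Y=\sum s_iG_i$ be a finite sum, where $G_i\sim{\rm Gam}(r_i)$ are independent and the scales $s_i\geq 0$ are not all zero. Denote its density and distribution function by $f$ and $F$, and put $r=\sum r_i$. Since $D=Y/\sum G_i$ is independent of $\sum G_i$,
\begin{equation}
\label{mix}
f(x)=\frac{x^{r-1}}{\Gamma(r)}\,E\left[D^{-r}e^{-x/D}\right],\quad x>0.
\end{equation}
Hence $f$ is positive and real analytic on $(0,\infty)$. The functions $F$, $f$ and $f'$ are jointly continuous in $x$ and the scales, even where some scales vanish, and they are smooth in the positive scales. The law of $Y$ is self-decomposable, and every self-decomposable law is unimodal (Yamazato 1978). By analyticity, $f$ strictly increases on $(0,M)$ and strictly decreases on $(M,\infty)$ for some $M\geq 0$.

Let $\xi,\xi'$ be standard exponential variables, independent of each other and of everything else. Write $f_s$ and $f_{s,t}$ for the densities of $Y+s\xi$ and $Y+s\xi+t\xi'$. The Laplace transform of $Y$ is $\prod(1+s_iz)^{-r_i}$, and comparing transforms gives
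\begin{align}
\label{id1}
sf_s'&=f-f_s, & f_s-f_t&=(t-s)f_{s,t}',\\
\label{id2}
xf(x)&=\sum r_is_if_{s_i}(x), & \partial F/\partial s_i&=-r_if_{s_i}.
\end{align}

Lemmas \ref{mode} and \ref{move} below are essentially known, as is the method of applying them at an extremal weight vector; see Bock et al.\ (1987), Sz\'ekely and Bakirov (2003), and Roosta-Khorasani et al.\ (2015). We include the short proofs.

\begin{lemma}
\label{mode}
For $s>0$ the derivative $f_s'$ has exactly one zero $M(s)$ in $(0,\infty)$, where its sign changes from $+$ to $-$. If $0<s<t$ then $M<M(s)<M(t)$.
\end{lemma}
\begin{proof}
For $0<x\leq M$ we have $f_s(x)<f(x)$ because $f$ increases on $(0,x)$, so $f_s'(x)>0$ by (\ref{id1}). Also $(e^{x/s}f_s')'=e^{x/s}f'/s$, so $e^{x/s}f_s'$ strictly decreases on $(M,\infty)$. Since $f_s$ vanishes at $0$ and at $\infty$, its derivative takes both signs. This proves the first claim and $M<M(s)$.

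By (\ref{id1}), $f_t=(s/t)f_s+(1-s/t)f_{s,t}$. At $M(s)$ we have $f_s'=0$, while $f_{s,t}'>0$ by the first part applied to $Y+s\xi$. Thus $f_t'(M(s))>0$, that is, $M(s)<M(t)$.
\end{proof}

If some summand of $Y$ has $r_i>1$ and $s_i>0$, then an exponential term can be split off, so $M$ is the only zero of $f'$. By the joint continuity of $f'$, the mode is continuous in the scales as long as there is such a summand.

\begin{lemma}
\label{weights}
Assume all $s_i>0$ and some $r_i>1$. Then $M$ is a smooth function of the scales, and there are numbers $P_i>0$ and $\lambda>0$, depending on the scales, such that
$$\sum P_i=1,\qquad M=EY-\sum s_iP_i,\qquad \frac{\partial M}{\partial s_i}=\frac{\lambda P_i}{s_i^2}.$$
In particular, $EY-\max s_i\leq M\leq EY$.
\end{lemma}
\begin{proof}
Put $P_i=r_is_if_{s_i}'(M)/f(M)$, which is positive by Lemma \ref{mode}. We use the first identity of (\ref{id2}) three times at $x=M$. Differentiating it once gives $\sum P_i=1$. Substituting $f_{s_i}=f-s_if_{s_i}'$ in it gives $M=EY-\sum s_iP_i$. Differentiating it twice, and using $s_if_{s_i}''(M)=-f_{s_i}'(M)$, gives
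$$Mf''(M)=-\sum r_if_{s_i}'(M)<0.$$
The implicit function theorem therefore applies to the equation $f'(M)=0$. By the second identity of (\ref{id2}),
$$\frac{\partial f'}{\partial s_i}(M)=-r_if_{s_i}''(M)=\frac{f(M)P_i}{s_i^2},$$
and the formula for $\partial M/\partial s_i$ follows with $\lambda=-f(M)/f''(M)$.
\end{proof}

For $\theta\in W$ and $i<j$ with $\theta_i>0$, let $m_{ij}=m_{ij}(\theta)$ be the mode of $S_\theta+\theta_i\xi+\theta_j\xi'$. Lemma \ref{weights} gives
\begin{equation}
\label{crude}
\alpha+\theta_i+\theta_j-\theta_1\leq m_{ij}\leq \alpha+\theta_i+\theta_j.
\end{equation}
A {\it spread} of the pair $(i,j)$ moves weight from $\theta_j$ to $\theta_i$; it is possible when $\theta_j>0$. A {\it contraction} moves weight from $\theta_i$ to $\theta_j$; we allow it when $\theta_i>\theta_j$. The coordinates are reordered afterwards if necessary.

\begin{lemma}
\label{move}
If $0<x<m_{ij}$, then a sufficiently small spread of $(i,j)$ strictly increases $F_\theta(x)$, and a sufficiently small contraction strictly decreases it. If $x>m_{ij}$, the two effects are reversed.
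\end{lemma}
\begin{proof}
Let $f$ be the density of $S_\theta$. By (\ref{id1}) and (\ref{id2}),
\begin{equation}
\label{deriv}
\frac{\partial F_\theta(x)}{\partial\theta_i}-\frac{\partial F_\theta(x)}{\partial\theta_j}=\alpha(\theta_i-\theta_j)f_{\theta_i,\theta_j}'(x).
\end{equation}
Apart from its starting point, each move keeps $\theta_i>\theta_j>0$. There (\ref{deriv}) has the sign of $m_{ij}-x$, which by continuity does not change during a small move.
\end{proof}

In Section 2 we find the shape of the vectors that maximize $F_\theta(x)$ over $W(\eta)$, and prove that every crossing point satisfies
$$\alpha-\eta_1+\eta_n\ \leq\ x\ \leq\ \alpha+\rho+\frac{\sqrt{\rho}}{2},\qquad \rho=\frac{\eta_2}{1-\eta_1}.$$
Section 3 identifies the range of the crossing point when $\eta=e_n$, and Section 4 gives the asymptotics of its two ends.

\section{Comparing two majorized weight vectors}
Fix $\eta\in W$. For $0\leq b\leq\eta_2$ define $\eta^b\in W(\eta)$ by
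$$\eta^b_i=\min(\eta_i,b),\quad i\geq 2,\qquad \eta^b_1=1-\sum_{i\geq 2}\eta^b_i.$$
That is, all weights but the first are capped at $b$, and the excess is given to the first.

The set $W(\eta)$ is compact and closed under spreads. For $\theta\in W(\eta)$, call an index $k<n$ {\it free} if
$$\sum_{i\leq k}\theta_i>\sum_{i\leq k}\eta_i\quad {\rm and}\quad \theta_k>\theta_{k+1}.$$
If $k$ is free, a small contraction of $(k,k+1)$ preserves the order of the coordinates and changes only the $k$th partial sum, so it stays in $W(\eta)$. We shall use the following observation:
\begin{equation}
\label{free}
\mbox{if $\theta_j>\eta_j$, then the last index $k$ with $\theta_k=\theta_j$ is free.}
\end{equation}
Indeed, $\theta_i>\eta_i$ for $j\leq i\leq k$, so the $k$th partial sums differ. This forces $k<n$, and then $\theta_k>\theta_{k+1}$.

\begin{theorem}
\label{max}
Let $x>0$, and suppose $\theta\neq\eta$ maximizes $F_\theta(x)$ over $W(\eta)$. Then $\theta=\eta^b$ for some $b<\eta_2$, and $x\leq m_{12}(\theta)$.
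\end{theorem}
\begin{proof}
By (\ref{free}) there is a free index. For any free $k$, maximality and Lemma \ref{move} give $x\leq m_{k,k+1}$. Suppose $k\geq 2$. Then $\theta_2>0$, so $(1,2)$ can be spread, and maximality gives $x\geq m_{12}$. However, $\theta_k\leq\theta_1$ and $\theta_{k+1}<\theta_2$, so $m_{k,k+1}<m_{12}$ by Lemma \ref{mode}. This is a contradiction. Hence $1$ is the only free index, and $x\leq m_{12}$.

It now follows from (\ref{free}) that $\theta_i\leq\eta_i$ for every $i\geq 2$. Suppose $\theta_i<\min(\eta_i,\theta_2)$ for some $i\geq 3$, and let $k$ be the last index with $\theta_k>\theta_i$. Then $2\leq k<i$ and
$$\sum_{l\leq k}(\theta_l-\eta_l)=\sum_{l>k}(\eta_l-\theta_l)>0.$$
So $k$ is free, which is impossible. Thus $\theta=\eta^b$ with $b=\theta_2$, and $b<\eta_2$ because $\theta\neq\eta$.
\end{proof}

The first coordinate of $\eta^b$ can be close to $1$, so the upper bound in (\ref{crude}) is too weak for our purpose. The next lemma is uniform in that coordinate. Its second assertion is contained in Lemma B.3 of Roosta-Khorasani et al.\ (2015), and the device of examining a stationary point of the mode follows Sz\'ekely and Bakirov (2003).

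\begin{lemma}
\label{spike}
Let $\theta\in W$ with $\theta_1<1$, and put $v=\theta_2/(1-\theta_1)$. Then
$$m_{12}(\theta)\leq\alpha+v+\sqrt{v}/2.$$
If $\theta_2=\cdots=\theta_n$, then $m_{12}(\theta)\leq\alpha+\sqrt{v}/2$.
\end{lemma}
\begin{proof}
Discard the zero weights and put $v_i=\theta_i/(1-\theta_1)$ for $i\geq 2$, so that $v_i\leq v_2=v$. For $0\leq w\leq 1$ let $\mu(w)$ be the mode of
$$Y_w=wG_1+(1-w)\sum_{i\geq 2}v_iG_i,$$
where $G_1$ and $G_2$ have shape $\alpha+1$ and the other $G_i$ have shape $\alpha$. Then $m_{12}(\theta)=\mu(\theta_1)$, the function $\mu$ is continuous on $[0,1]$, and $EY_w=\alpha+w+(1-w)v$. At the end points, $\mu(1)=\alpha$ and $\mu(0)\leq\alpha+v$, with $\mu(0)=\alpha$ if the $v_i$ are equal. It remains to bound $\mu$ at an interior maximum $w$.

By Lemma \ref{weights}, the equation $\mu'(w)=0$ reads
$$\frac{P_1}{w^2}=\frac{1}{(1-w)^2}\sum_{i\geq 2}\frac{P_i}{v_i}.$$
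The sum on the right is at least $(1-P_1)/v$. Hence
\begin{equation}
\label{P1}
1-P_1\leq\frac{v(1-w)^2}{w^2+v(1-w)^2},
\end{equation}
with equality if the $v_i$ are equal. Lemma \ref{weights} also gives
\begin{equation}
\label{excess}
\mu(w)-\alpha=(1-w)v+w(1-P_1)-(1-w)\sum_{i\geq 2}v_iP_i.
\end{equation}
The denominator in (\ref{P1}) is at least $2w(1-w)\sqrt{v}$. So $w(1-P_1)\leq\sqrt{v}/2$, and the first claim follows from (\ref{excess}). If the $v_i$ are equal, then (\ref{excess}) becomes
$$\mu(w)-\alpha=w(1-P_1)+(1-w)vP_1=\frac{vw(1-w)}{w^2+v(1-w)^2}\leq\frac{\sqrt{v}}{2},$$
which is the second claim.
\end{proof}

\begin{theorem}
\label{general}
Let $\eta\prec\theta$ with $\theta\neq\eta$, and put $\rho=\eta_2/(1-\eta_1)$. Then, for every $\alpha>0$,
\begin{enumerate}
\item
$F_\theta(x)>F_\eta(x)$ if $0<x<\alpha-\eta_1+\eta_n$;
\item
$F_\theta(x)<F_\eta(x)$ if $x>\alpha+\rho+\sqrt{\rho}/2$. When $\eta_2=\cdots=\eta_n$, it suffices that $x>\alpha+1/(2\sqrt{n-1})$.
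\end{enumerate}
\end{theorem}
\begin{proof}
Part 1). By compactness it is enough to show that, for such $x$, no $\theta\neq\eta$ minimizes $F_\theta(x)$ over $W(\eta)$. Suppose one does. Let $j$ be the first index with $\theta_j\neq\eta_j$, so that $\theta_j>\eta_j$, and let $k$ be the free index given by (\ref{free}). Minimality, Lemma \ref{move} and (\ref{crude}) yield
$$x\geq m_{k,k+1}\geq\alpha+\theta_j-\theta_1.$$
If $j=1$ the right side is $\alpha$. If $j>1$ then $\theta_1=\eta_1$ and $\theta_j>\eta_n$. In both cases $x\geq\alpha-\eta_1+\eta_n$, a contradiction.

Part 2). Likewise, suppose some $\theta\neq\eta$ maximizes $F_\theta(x)$ over $W(\eta)$. By Theorem \ref{max}, $\theta=\eta^b$ and $x\leq m_{12}(\theta)$. If $b=0$ then $m_{12}(\theta)=\alpha$. If $0<b<\eta_2$ then
$$\frac{1-\theta_1}{\theta_2}=\sum_{i\geq 2}\min\left(\frac{\eta_i}{b},1\right)\geq\sum_{i\geq 2}\frac{\eta_i}{\eta_2}=\frac{1}{\rho},$$
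and Lemma \ref{spike} gives $m_{12}(\theta)\leq\alpha+\rho+\sqrt{\rho}/2$. When $\eta_2=\cdots=\eta_n$, the second bound of Lemma \ref{spike} applies with $v=1/(n-1)$. Each case contradicts the assumption on $x$.
\end{proof}

Part 1 always improves the lower bound $\alpha-1$ in (\ref{known}), and Part 2 improves the upper bound whenever $\rho<1/4$. More importantly, $\rho\leq\eta_1/(1-\eta_1)$. Hence, as $\eta_1\to 0$, all crossing points lie within $(1/2+o(1))\sqrt{\eta_1}$ of the mean, uniformly in $\theta$, $n$ and $\alpha$. This includes the multiple crossings that can occur for $\alpha<1$. Theorem \ref{rates} below shows that the square root is needed.

{\bf Example 1.} The bound in Part 1 is approached in the following case. Fix an integer $k$ with $k\alpha>1$ and take $n=k+2$. Let $\eta$ and $\theta$ both begin with $k$ coordinates $(1-2\epsilon)/k$, and let them end in $(\epsilon,\epsilon)$ and $(2\epsilon,0)$ respectively. By (\ref{deriv}), a crossing point lies between the least and the greatest value of $m_{n-1,n}$ on the segment from $\eta$ to $\theta$. As $\epsilon\downarrow 0$ these values tend to the mode of $S_{e_k}$, namely $\alpha-1/k$. So does $\alpha-\eta_1+\eta_n$.

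{\bf Example 2.} Let a positive semidefinite matrix have eigenvalues proportional to $\theta$. The Gaussian estimator of its trace based on $N$ random vectors, divided by the trace, is distributed as $S_\theta/\alpha$ with $\alpha=N/2$. Roosta-Khorasani and Sz\'ekely (2015) deduce from (\ref{known}) that, for $\eta\prec\theta$, an underestimate by a fraction $\epsilon$ is at least as likely under $\theta$ as under $\eta$ once $N>2/\epsilon$. By Theorem \ref{general} it suffices that $N>2\eta_1/\epsilon$. For an overestimate it suffices that $N>(2\rho+\sqrt{\rho})/\epsilon$.

\section{Comparing a weighted sum with the sample mean}
We now take $\eta=e_n$. First we recall why the crossing point is unique (Diaconis and Perlman 1990), using the fact that $S_{e_n}$ is log-concave relative to $S_\theta$ (Whitt 1985; Yu 2009). By (\ref{mix}), the ratio of the density of $S_\theta$ to that of $S_{e_n}$ is a constant multiple of
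$$E\left[D^{-n\alpha}e^{(n-1/D)x}\right],\qquad D=S_\theta\Big/\sum X_i.$$
For $\theta\neq e_n$ this is a strictly convex function of $x$, so the difference of the densities has at most two zeros. The two laws have the same mean, so it must change sign twice, with signs $+,-,+$. Consequently there is a point $x^*(\theta)$ such that
\begin{equation}
\label{unique}
F_\theta>F_{e_n}\ \mbox{ on }(0,x^*(\theta)),\qquad F_\theta<F_{e_n}\ \mbox{ on }(x^*(\theta),\infty).
\end{equation}
It follows that $x^*$ is continuous on the convex set $W\setminus\{e_n\}$, and so its values form an interval. Denote the end points of this interval by $L_n$ and $U_n$.

\begin{theorem}
\label{range}
For all $n\geq 2$ and $\alpha>0$,
$$\alpha\leq L_n\leq U_n\leq\alpha+\frac{1}{2\sqrt{n-1}}.$$
Moreover,
\begin{enumerate}
\item
$L_n=x^*(e_{n-1})$, and no other weight vector attains $L_n$;
\item
$U_n$ is the supremum of $x^*\left(w,\frac{1-w}{n-1},\ldots,\frac{1-w}{n-1}\right)$ over $1/n<w\leq 1$.
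\end{enumerate}
\end{theorem}

We need two lemmas. The first is due to Sz\'ekely and Bakirov (2003) for $\alpha=1/2$ and to Abbe et al.\ (2013) for $\alpha=1$. Lemma \ref{weights} gives a short proof for every shape.

\begin{lemma}
\label{min}
For $x>0$, every minimizer of $F_\theta(x)$ over $W$ is one of $e_1,\ldots,e_n$.
\end{lemma}
\begin{proof}
Suppose a minimizer has $k+1$ positive coordinates and $\theta_1>\theta_{k+1}$. The pair $(1,k+1)$ can be both spread and contracted, so $x=m_{1,k+1}$. If $\theta_k<\theta_1$, then $m_{k,k+1}<x$ by Lemma \ref{mode}, and spreading $(k,k+1)$ lowers $F_\theta(x)$. Hence the minimizer belongs to the family
$$(b,\ldots,b,a,0,\ldots,0),\qquad b=(1-a)/k,\quad 0<a<a_1=1/(k+1).$$
Along this family $\mu(a)=m_{1,k+1}$ is the mode of $aG_1+bG_2$, where the shapes are $\alpha+1$ and $k\alpha+1$. By (\ref{deriv}), the derivative of $F_\theta(x)$ with respect to $a$ has the sign of $x-\mu(a)$. We show that $\mu'>0$. Increasing $a$ from the minimizer, where $\mu(a)=x$, then lowers $F_\theta(x)$, which is a contradiction.

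Lemma \ref{weights} gives
$$\mu(a)=\alpha+a+(b-a)P_1,\qquad \mu'(a)=\lambda\left(\frac{P_1}{a^2}-\frac{1-P_1}{kb^2}\right).$$
Thus $\mu'(a)$ has the sign of $P_1-a^2/(a^2+kb^2)$. Since $a<b$ and $a+kb=1$, this is also the sign of
$$R(a)=\mu(a)-\alpha-V(a),\qquad V(a)=\frac{ab}{a^2+kb^2}.$$
Now $V=q/(q^2+k)$ with $q=a/b<1$, so $V'(a)>0$. Therefore $R'(a)<0$ wherever $R(a)\leq 0$. If $R\leq 0$ at some point of $(0,a_1)$, then $R$ strictly decreases from there on, and $R(a_1)<0$. But at $a_1$ we have $a=b$ and $\mu-\alpha=V=1/(k+1)$, so $R(a_1)=0$. Hence $R>0$, and $\mu'>0$, on $(0,a_1)$.
\end{proof}

To compare the vectors $e_k$ among themselves, fix $x\geq\alpha$ and put
$$H(\nu)=\Pr(G/\nu>x/\alpha),\qquad G\sim{\rm Gam}(\nu),$$
so that $1-F_{e_k}(x)=H(k\alpha)$. We use the standard change of variable (see Temme 1979)
$$z(t)={\rm sgn}(t-1)\sqrt{2(t-1-\log t)},\qquad t>0.$$
Then $z(G/\nu)$ has a density proportional to
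\begin{equation}
\label{expfam}
e^{-\nu z^2/2}h(z),\qquad h(z(t))=z(t)/(t-1),
\end{equation}
and $H(\nu)$ is the probability that it exceeds $z_0=z(x/\alpha)\geq 0$. For $z>0$ let $t_-<1<t_+$ correspond to $-z$ and $z$. The difference $d=t_+-t_-$ increases from $0$ to $\infty$ with $z$. It equals $\log(t_+/t_-)$, whence $t_-=d/(e^d-1)$ and
\begin{equation}
\label{ratio}
\frac{h(z)}{h(z)+h(-z)}=\frac{1-t_-}{d}=\frac{1}{d}-\frac{1}{e^d-1}.
\end{equation}
The derivative of the right side is $(2\sinh(d/2))^{-2}-d^{-2}<0$. So (\ref{ratio}) strictly decreases from $1/2$ to $0$.

\begin{lemma}
\label{shape}
If $0<\nu_1<\nu_2<\nu_3$, then $H(\nu_2)>\min\{H(\nu_1),H(\nu_3)\}$.
\end{lemma}
\begin{proof}
The difference $H(\nu)-H(\nu_2)$ has the sign of $I(\nu)=\int_0^\infty e^{-\nu z^2/2}g(z)\,{\rm d}z$, where
$$g(z)=h(z)1_{\{z>z_0\}}-H(\nu_2)\,(h(z)+h(-z)).$$
By (\ref{ratio}) and $I(\nu_2)=0$, the function $g$ is positive on a nonempty bounded interval $(z_0,z_1)$ and negative outside its closure. Choose $c>0$ so that the strictly convex function
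$$\psi(y)=e^{(\nu_2-\nu_1)y}+c\,e^{-(\nu_3-\nu_2)y}$$
takes a common value $\gamma$ at $z_0^2/2$ and $z_1^2/2$. Then $\psi(z^2/2)-\gamma$ and $g(z)$ have opposite signs almost everywhere, and
$$I(\nu_1)+cI(\nu_3)=\int_0^\infty e^{-\nu_2z^2/2}\left(\psi(z^2/2)-\gamma\right)g(z)\,{\rm d}z<0.$$
Hence $I(\nu_1)<0$ or $I(\nu_3)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
The bounds on $L_n$ and $U_n$ are the case $\eta=e_n$ of Theorem \ref{general}.

Part 1). Take $x=x^*(e_{n-1})\geq\alpha$, so that $H((n-1)\alpha)=H(n\alpha)$. For $k<n-1$, Lemma \ref{shape} gives $H(k\alpha)<H(n\alpha)$, that is, $F_{e_k}(x)>F_{e_n}(x)$. By Lemma \ref{min} the minimizers of $F_\theta(x)$ are exactly $e_{n-1}$ and $e_n$. Every other $\theta$ has $F_\theta(x)>F_{e_n}(x)$, and so $x^*(\theta)>x$ by (\ref{unique}).

Part 2). If $0<x<U_n$, then the maximum of $F_\theta(x)$ over $W$ exceeds $F_{e_n}(x)$. By Theorem \ref{max} a maximizer has the stated form, and by (\ref{unique}) its crossing point exceeds $x$.
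\end{proof}

{\bf Example 3.} Let $Q=\sum\theta_iZ_i^2$, where the $Z_i$ are independent standard normal variables and $\theta\neq e_n$. Taking $\alpha=1/2$ in Theorem \ref{range} we get
$$\Pr(Q>y)>\Pr(\chi^2_n/n>y)\qquad\mbox{for all } y>1+\frac{1}{\sqrt{n-1}}.$$
The bound (\ref{known}) gives this only for $y>2$.

\section{Rates of convergence to the mean}
Theorem \ref{range} shows that $x^*(\theta)\to\alpha$ uniformly in $\theta$. The two ends of the range converge at different rates. Let $Z$ be a standard normal variable independent of $X_1$, with density $\phi$ and distribution function $\Phi$. Define
\begin{align*}
\Psi_c(y)&=\Pr\left(\sqrt{\alpha}\,Z+c(X_1-\alpha)\leq y\right),\qquad c\geq 0,\\
\kappa(\alpha)&=\sup\left\{y:\ \Psi_c(y)>\Psi_0(y)\mbox{ for some }c>0\right\}.
\end{align*}

\begin{theorem}
\label{rates}
Fix $\alpha>0$ and let $n\to\infty$. Then
\begin{enumerate}
\item
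$n(L_n-\alpha)\to 1/3$;
\item
$\sqrt{n}\,(U_n-\alpha)\to\kappa(\alpha)$, and
\begin{equation}
\label{kappa}
0<\sqrt{\alpha}\,\Phi^{-1}(\Pr(X_1\leq\alpha))\leq\kappa(\alpha)\leq 1/2.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Part 1). Fix $y>0$, take $x=\alpha+y/n$ in the definition of $H$, and let $\nu$ range over $[(n-1)\alpha,n\alpha]$. Put $\zeta=\sqrt{\nu}\,z(G/\nu)$ and $\zeta_0=\sqrt{\nu}\,z_0=y/\sqrt{\nu}+O(\nu^{-3/2})$. Differentiating in the exponential family (\ref{expfam}) gives
$$H'(\nu)=-\frac{1}{2\nu}\,{\rm Cov}\left(\zeta^2,1_{\{\zeta>\zeta_0\}}\right).$$
The function $h$ is smooth and grows at most linearly, so its expansion $h(z)=1-z/3+O(z^2)$ holds on the whole line. Hence the density of $\zeta$ at $u$ is
$$\phi(u)\left(1-\frac{u}{3\sqrt{\nu}}+O\left(\frac{1+u^2}{\nu}\right)\right),$$
and $E\zeta^2=1+O(1/\nu)$. The covariance therefore equals
$$\int_{\zeta_0}^\infty(u^2-1)\left(1-\frac{u}{3\sqrt{\nu}}\right)\phi(u)\,{\rm d}u+O(1/\nu)=\frac{\phi(0)}{\sqrt{\nu}}\left(y-\frac{1}{3}\right)+O(1/\nu).$$
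If $y\neq 1/3$ and $n$ is large, it follows that $F_{e_{n-1}}(x)-F_{e_n}(x)=H(n\alpha)-H((n-1)\alpha)$ has the sign of $1/3-y$. The claim follows from (\ref{unique}) and $L_n=x^*(e_{n-1})$.

Part 2). Since (\ref{ratio}) is less than $1/2$, we have $\Pr(X_1\leq\alpha)>1/2$. Also $\Psi_0(y)=\Phi(y/\sqrt{\alpha})$, and $\Psi_c(y)\to\Pr(X_1\leq\alpha)$ as $c\to\infty$. This proves the first two inequalities in (\ref{kappa}).

Let $\theta^{(n)}$ have first coordinate $w_n$ and all other coordinates equal. Then
$$\sqrt{n}\,(S_{\theta^{(n)}}-\alpha)=\sqrt{n}\,w_n(X_1-\alpha)+(1-w_n)\frac{\sqrt{n}}{n-1}\sum_{i\geq 2}(X_i-\alpha).$$
If $\sqrt{n}\,w_n\to c$, the central limit theorem gives, for every real $y$,
\begin{equation}
\label{clt}
F_{\theta^{(n)}}\left(\alpha+\frac{y}{\sqrt{n}}\right)\longrightarrow
\begin{cases}
\Psi_c(y), & 0\leq c<\infty,\\
\Pr(X_1\leq\alpha), & c=\infty.
\end{cases}
\end{equation}
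The vector $e_n$ corresponds to $c=0$.

If $\Psi_c(y)>\Psi_0(y)$, take $w_n=c/\sqrt{n}$. Then (\ref{clt}) and (\ref{unique}) show that $U_n>\alpha+y/\sqrt{n}$ for large $n$. Together with Theorem \ref{range}, this gives
$$\kappa(\alpha)\leq\liminf\sqrt{n}\,(U_n-\alpha)\leq 1/2.$$

Conversely, suppose $y>\kappa(\alpha)$ and $U_n>x_n=\alpha+y/\sqrt{n}$ along a subsequence. Let $\theta^{(n)}$ maximize $F_\theta(x_n)$ over $W$. By (\ref{unique}),
\begin{equation}
\label{above}
F_{\theta^{(n)}}>F_{e_n}\quad\mbox{on }(0,x_n].
\end{equation}
By Theorem \ref{max}, $\theta^{(n)}$ has the form just considered, and by (\ref{crude}) we have $x_n\leq m_{12}\leq\alpha+2w_n$. Along a further subsequence, therefore, $\sqrt{n}\,w_n\to c\in[y/2,\infty]$.

If $c=\infty$, then (\ref{clt}) and (\ref{above}) give $\Pr(X_1\leq\alpha)\geq\Phi(y/\sqrt{\alpha})$. By (\ref{kappa}) this implies $y\leq\kappa(\alpha)$, a contradiction. If $c<\infty$, they give $\Psi_c\geq\Psi_0$ on $(\kappa(\alpha),y)$, and the definition of $\kappa(\alpha)$ forces equality there. Both functions are real analytic, being convolutions with a normal law, so they agree everywhere. This is impossible, because the corresponding variances are $\alpha(1+c^2)$ and $\alpha$, and $c>0$. Hence $\limsup\sqrt{n}\,(U_n-\alpha)\leq\kappa(\alpha)$.
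\end{proof}

We do not have a closed form for $\kappa(\alpha)$, but the bound $1/2$ in (\ref{kappa}) cannot be lowered by much. For fixed $c$ and $y$, and $\alpha\to\infty$ through the integers, the one-term Edgeworth expansion gives
$$\Psi_c(y)=\frac{1}{2}+\frac{1}{\sqrt{2\pi\alpha(1+c^2)}}\left(y+\frac{c^3}{3(1+c^2)}\right)+o(\alpha^{-1/2}).$$
With $c=\sqrt{3}$ this exceeds $\Psi_0(y)$ for large $\alpha$ whenever $y<\sqrt{3}/4$. Thus
$$0.433<\sqrt{3}/4\leq\sup_{\alpha>0}\kappa(\alpha)\leq 1/2.$$

\end{document}
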